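\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bnu}{\overline{\nu}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[The quotient of Bruce--Roberts numbers]{The Quotient of Bruce--Roberts Numbers and a Sharp Length Form of the Brian\c{c}on--Skoda Theorem}
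\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a module of finite length over an $n$-dimensional regular local ring containing a field, and let $f$ be integral over the annihilator of $M$. The Brian\c{c}on--Skoda theorem gives $\lambda(M)\le n\,\lambda(M/fM)$. We determine the best constant $C_n$ in this inequality. It grows like $\sqrt{\pi n/6}$, and it equals the constant found by Ma and Zuo for Milnor algebras. We use this to solve the analogue of the Dimca--Greuel problem for functions on an analytic germ $X\subset(\C^n,0)$. The quotient $\mu_X/\tau_X$ of the Bruce--Roberts numbers has no bound depending only on $n$, but it is bounded for every fixed holonomic $X$. Its supremum is exactly $C_n$ for generic determinantal varieties and for unions of coordinate subspaces. For every equidimensional isolated singularity $X$, its upper limit as $\mu_X\to\infty$ is exactly $C_n$.
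\end{abstract}

\maketitle

\section{Introduction}

Let $\OO=\C\{x_1,\dots,x_n\}$, $n\ge2$, with maximal ideal $\m$. Let $X\subsetneq(\C^n,0)$ be a reduced analytic germ through the origin, with ideal $I_X$, and let $\Theta_X$ be the module of vector fields $\delta$ with $\delta(I_X)\subseteq I_X$. For $f\in\m$ put $j_X(f)=\{\delta(f)\mid\delta\in\Theta_X\}$. This ideal is contained in the Jacobian ideal $j(f)$. The \emph{Bruce--Roberts Milnor number} \cite{BruceRoberts} and the \emph{Bruce--Roberts Tjurina number} \cite{BiviaRuas} are
\begin{equation}
\mu_X(f)=\dim_\C \OO/j_X(f)\quad\text{and}\quad \tau_X(f)=\dim_\C\OO/\big((f)+j_X(f)\big).
\end{equation}
With $j(f)$ in place of $j_X(f)$, these are the usual numbers $\mu(f)$ and $\tau(f)$. Whenever we write $\mu_X(f)/\tau_X(f)$, we assume $0<\mu_X(f)<\infty$.

The size of $\mu/\tau$ is now understood. Since $f$ is integral over $j(f)$, the theorem of J.~Brian\c{c}on and H.~Skoda \cite{BS} gives $f^n\in j(f)$, from which Y.~Liu \cite{Liu} deduced $\mu/\tau\le n$. A.~Dimca and G.-M.~Greuel \cite{DG} asked whether $\mu/\tau<\frac43$ for plane curves, and P.~Almir\'on \cite{Almiron} proved this. In 2026, H.~Ma and H.~Zuo \cite{MZ} found the optimal bound in every dimension. To state it, put
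\begin{equation}
\HH_s(n)=\operatorname{vol}\{u\in[0,1]^n\mid u_1+\dots+u_n\le s\},\qquad
W_n(\nu)=\HH_{\frac{n+\nu}2}(n)-\HH_{\frac{n-\nu}2}(n)
\end{equation}
for $s\in\mathbb R$ and $\nu\ge0$. Their bound is $C_n=1/W_n(1)$. One has $C_2=\frac43$, $C_3=\frac32$, $C_4=\frac{192}{115}$, and $C_n\sim\sqrt{\pi n/6}$ by the local central limit theorem.

Much less is known about the Bruce--Roberts numbers. C.~Bivi\`a-Ausina, K.~Kourliouros and M.~A.~S.~Ruas \cite{BKR} related the equality $\mu_X=\tau_X$ to quasihomogeneity of the pair $(f,X)$. In the other direction, Bivi\`a-Ausina and Ruas \cite{BiviaRuas} extended Liu's argument and obtained
\begin{equation}\label{eq-nilpotency}
\frac{\mu_X(f)}{\tau_X(f)}\le\min\{r\mid f^r\in j_X(f)\}.
\end{equation}
To our knowledge this is the best general upper bound so far. It leaves open the relative version of the Dimca--Greuel problem.

\begin{problem}\label{problem}
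Is $\mu_X(f)/\tau_X(f)$ bounded in terms of $n$, or in terms of $X$? If so, what is the optimal bound?
\end{problem}

There are two obstacles. First, the proof in \cite{MZ} uses that $j(f)$ is generated by a regular sequence, and $j_X(f)$ usually is not. Second, $f$ need not be integral over $j_X(f)$. Our first theorem removes the first obstacle for all modules of finite length. We write $\lambda$ for length and $\bnu_I$ for the asymptotic Samuel function of an ideal $I$. Thus $\bnu_I(f)\ge1$ exactly when $f$ lies in the integral closure $\overline I$.

\begin{theorem}\label{thm-A}
Let $R$ be a regular local ring of dimension $n\ge1$ containing a field. Let $M$ be an $R$-module of finite length, $I$ an ideal with $IM=0$, and $f\in R$ an element with $\bnu_I(f)\ge\nu\ge0$. Then
\begin{equation}\label{eq-A}
\lambda(M/fM)\ge W_n(\nu)\,\lambda(M).
\end{equation}
In particular, $\lambda(M)\le C_n\,\lambda(M/fM)$ if $f\in\overline I$. The constant $W_n(\nu)$ is optimal for all $n$ and $\nu$, already for $R=\C[[x_1,\dots,x_n]]$.
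\end{theorem}

Since $W_n(n)=1$, the case $\nu=n$, $M=R/I$ is the Brian\c{c}on--Skoda theorem $\overline{I^n}\subseteq I$ for ideals of finite colength. The case $\nu=1$, $M=R/I$ with $I$ a parameter ideal is the inequality underlying \cite{MZ}.

For the second obstacle, let $e(X)\in[1,\infty]$ be the least $e\ge1$ such that $\bnu_{j_X(f)}(f)\ge1/e$ for all $f\in\m$. Recall that $X$ is \emph{holonomic} if its logarithmic stratification is finite near the origin. This holds as soon as some $f\in\m^2$ has $\mu_X(f)<\infty$ (Remark~\ref{rem-holonomic}). Our answer to Problem~\ref{problem} is the following.

\begin{theorem}\label{thm-B}
Let $X\subsetneq(\C^n,0)$ be a reduced analytic germ, $n\ge2$.

(i) If $X$ is holonomic, then $e(X)<\infty$, and for all $f$,
$$\frac{\mu_X(f)}{\tau_X(f)}\le\frac1{W_n(1/e(X))}\le e(X)\,C_n .$$

(ii) Suppose that $X$ is a union of coordinate subspaces, or that $\C^n$ is a space of rectangular, symmetric or skew-symmetric matrices and $X$ is the locus of matrices of rank at most a given number. Then
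$$\sup_f\frac{\mu_X(f)}{\tau_X(f)}=C_n .$$

(iii) If $X$ is equidimensional with at most an isolated singularity, then
$$\limsup_{\mu_X(f)\to\infty}\frac{\mu_X(f)}{\tau_X(f)}=C_n .$$

(iv) No bound depending only on $n$ holds for all holonomic $X$.
\end{theorem}

The linear growth in $e(X)$ in (i) cannot be improved (Example~\ref{ex-lines}). We do not determine the exact supremum for every individual holonomic germ, but we show that it is at least $C_n$ for every algebraic one (Theorem~\ref{thm-sharp}). We do not treat rings of mixed characteristic.

From \cite{MZ} we take the use of Frobenius to compute lengths over regular rings, the choice of the central slab of the cube, and the passage to characteristic zero by reduction modulo $p$. Counts of this kind for parameter ideals go back to \cite{BC,WY}; see also \cite{AE,MT}. The new step is Lemma~\ref{lem-key}. It deforms a direct sum of copies of a Frobenius pullback of $M$ into a free module over a truncated polynomial ring, where the count can be made.

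\section{Asymptotic Samuel function, Frobenius functor, and slices of the cube}

This section collects standard facts. All local rings are Noetherian.

\subsection{Asymptotic Samuel function}

\begin{definition}
Let $I$ be an ideal of a local ring $R$ and let $f\in R$. Put $\ord_I(f)=\sup\{a\mid f\in I^a\}$. The \emph{asymptotic Samuel function} of $I$ is
$$\bnu_I(f)=\lim_{b\to\infty}\frac{\ord_I(f^b)}b\in[0,\infty].$$
\end{definition}

An \emph{arc} is a holomorphic germ $\gamma:(\C,0)\to(\C^n,0)$. For $g\in\OO$ we write $\ord_\gamma g$ for the order of $g\circ\gamma\in\C\{t\}$. For an ideal we take the minimum over its elements.

\begin{proposition}\label{prop-samuel}\textup{(\cite[Chapters 6, 8 and 10]{HS}, \cite{LT})}
Let $(R,\m)$ be a local ring of dimension $n$.

(i) The limit $\bnu_I(f)$ exists. It is at least $1$ if and only if $f\in\overline I$.

(ii) If $R/\m$ is infinite and $I$ is $\m$-primary, then $I$ has a reduction $J=(y_1,\dots,y_n)\subseteq I$, and $\bnu_J=\bnu_I$.

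(iii) Let $R=\OO$ and $\nu>0$. Then $\bnu_I(f)\ge\nu$ if and only if $\ord_\gamma f\ge\nu\ord_\gamma I$ for every arc $\gamma$.
\end{proposition}

\begin{proposition}\label{prop-section}
Let $I\subset\OO$ be $\m$-primary. For a general linear form $\ell$,
$$\lambda\big(\OO/(I+(\ell))\big)\le\big(n!\,\lambda(\OO/I)\big)^{1-\frac1n}.$$
\end{proposition}

\begin{proof}
The ring $\OO/(\ell)$ is Cohen--Macaulay, so the left side is at most the Hilbert--Samuel multiplicity of the image of $I$ in it. For general $\ell$ this is the mixed multiplicity $e(I^{[n-1]},\m^{[1]})$. By the inequalities of Teissier and Rees--Sharp, it is at most $e(I)^{1-1/n}$ \cite[Sections 17.4 and 17.7]{HS}. Finally, $e(I)\le n!\,\lambda(\OO/I)$ by Lech's inequality \cite{Lech}.
\end{proof}

\subsection{Frobenius functor}

Let $R$ be a local ring of dimension $n$ and characteristic $p>0$, and let $q$ be a power of $p$. We write $F_q(M)$ for the base change of an $R$-module $M$ along $r\mapsto r^q$. This functor is right exact, preserves finiteness of length, and takes multiplication by $r$ to multiplication by $r^q$. This gives the first two parts of the next proposition. The third follows from the flatness of Frobenius \cite{Kunz}, by induction on length.

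\begin{proposition}\label{prop-frob}
Let $M$ be an $R$-module of finite length.

(i) If $yM=0$, then $y^qF_q(M)=0$.

(ii) $F_q\big(M/(f_1,\dots,f_r)M\big)=F_q(M)/(f_1^q,\dots,f_r^q)F_q(M)$.

(iii) If $R$ is regular, then $\lambda(F_q(M))=q^n\lambda(M)$.
\end{proposition}

\subsection{Slices of the cube}

For integers $q\ge1$ and $m$, put
$$N_q(m)=\#\{\beta\in\{0,\dots,q-1\}^n\mid\beta_1+\dots+\beta_n<m\}.$$

\begin{proposition}\label{prop-cube}
Let $n\ge1$.

(i) The function $s\mapsto\HH_s(n)$ is continuous. If $m_q/q\to s$ as $q\to\infty$, then $N_q(m_q)/q^n\to\HH_s(n)$.

(ii) $W_n(\nu)\ge\nu\,W_n(1)$ for $0\le\nu\le1$.
\end{proposition}

\begin{proof}
Part (i) is convergence of Riemann sums. The density $\rho$ of $u_1+\dots+u_n$ on the cube is log-concave and symmetric about $n/2$. Hence $W_n'(\nu)=\rho(\frac{n+\nu}2)$ is non-increasing, and $W_n$ is concave. Since $W_n(0)=0$, part (ii) follows.
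\end{proof}

\section{Modules of finite length in positive characteristic}

We begin with a statement in linear algebra. The module $V$ in it is not assumed to be free over $k[Y_1,\dots,Y_n]/(Y_1^q,\dots,Y_n^q)$.

\begin{lemma}\label{lem-key}
Let $k$ be a field of characteristic $p>0$, $q$ a power of $p$, and $B$ a commutative $k$-algebra. Let $V$ be a $B$-module of finite dimension over $k$, and let $y_1,\dots,y_n\in B$ satisfy $y_i^qV=0$. Let $g_j\in(y_1,\dots,y_n)^{a_j}$ for $1\le j\le r$, where $a_j\ge0$. Then for every integer $m$,
\begin{equation}\label{eq-key}
\dim_kV/(g_1,\dots,g_r)V\ \ge\ \frac{N_q(m)-\sum_{j=1}^rN_q(m-a_j)}{q^n}\,\dim_kV .
\end{equation}
\end{lemma}

\begin{proof}
Write $g_j=G_j(y_1,\dots,y_n)$, where $G_j\in B[Y_1,\dots,Y_n]$ is homogeneous of degree $a_j$. Put
$$D=k[z_1,\dots,z_n]/(z_1^q,\dots,z_n^q),\qquad U=V\otimes_kD.$$
Then $U$ is a module over the commutative ring $B\otimes_kD$. Let $t$ be an indeterminate, put $w_i=y_i+tz_i$, and consider
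$$\Phi:U[t]^{\oplus r}\longrightarrow U[t],\qquad(u_1,\dots,u_r)\longmapsto\sum_jG_j(w_1,\dots,w_n)u_j .$$
This is a map of free $k[t]$-modules of finite rank. At $t=0$ its cokernel is $\big(V/(g_1,\dots,g_r)V\big)\otimes_kD$. Put $L=k(t)$ and $U_L=U\otimes_kL$. The rank of $\Phi$ at $t=0$ is at most its rank over $L$, so
\begin{equation}\label{eq-specialize}
q^n\dim_kV/(g_1,\dots,g_r)V\ \ge\ \dim_L\Big(U_L\Big/\sum_jG_j(w)U_L\Big).
\end{equation}

The element $w_i^q=y_i^q+t^qz_i^q$ kills $U_L$. So $U_L$ is a module over
$$E=L[Y_1,\dots,Y_n]/(Y_1^q,\dots,Y_n^q),$$
with $Y_i$ acting as $w_i$. We claim that it is free of rank $\dim_kV$. The subspace $V_L=V\otimes1\otimes L$ is stable under the $y_i$, and the $y_i$ commute with the $w_j$. Hence the $E$-submodule generated by $V_L$ is stable under the $y_i$, and therefore under $z_i=t^{-1}(w_i-y_i)$. This submodule is thus all of $U_L$. The resulting surjection $E\otimes_LV_L\to U_L$ is an isomorphism, because both sides have dimension $q^n\dim_kV$. This proves the claim.

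Let $U^{(i)}=(w_1,\dots,w_n)^iU_L$ for $i>0$, and $U^{(i)}=U_L$ for $i\le0$. By the claim,
$$\dim_LU_L/U^{(i)}=N_q(i)\dim_kV\qquad\text{for all }i\in\mathbb Z .$$
Each $U^{(i)}$ is a $B$-submodule, so $G_j(w)U^{(m-a_j)}\subseteq U^{(m)}$. The image of $G_j(w)U_L$ in $U_L/U^{(m)}$ therefore has dimension at most $N_q(m-a_j)\dim_kV$. It follows that
$$\dim_L\Big(U_L\Big/\Big(U^{(m)}+\sum_jG_j(w)U_L\Big)\Big)\ge\Big(N_q(m)-\sum_jN_q(m-a_j)\Big)\dim_kV.$$
Together with \eqref{eq-specialize}, this gives \eqref{eq-key}.
\end{proof}

\begin{remark}
The claim in the proof is an instance of a classical fact: over a finite-dimensional Hopf algebra, the tensor product of any module with a free module is free. The lemma is also an algebraic relative of the conjecture of Daykin and Frankl \cite{DF} on antichains in convex families of sets. As far as we recall, multiplication by an auxiliary cube is used in a recent proof of that conjecture communicated by K.~Williams. No result on antichains is needed here.
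\end{remark}

\begin{theorem}\label{thm-p}
Let $(R,\m)$ be a local ring of dimension $n\ge1$ and characteristic $p>0$. Let $M\ne0$ be a module of finite length and $I$ an ideal with $IM=0$. Let $f_1,\dots,f_r\in R$, and let $\nu_j$ be real numbers with $0\le\nu_j\le\bnu_I(f_j)$. Then for every real $s$,
\begin{equation}\label{eq-liminf}
\liminf_{q\to\infty}\frac{\lambda\big(F_q(M/(f_1,\dots,f_r)M)\big)}{\lambda(F_q(M))}\ \ge\ \HH_s(n)-\sum_{j=1}^r\HH_{s-\nu_j}(n).
\end{equation}
If $R$ is regular, then
\begin{equation}\label{eq-general}
\lambda\big(M/(f_1,\dots,f_r)M\big)\ \ge\ \Big(\HH_s(n)-\sum_{j=1}^r\HH_{s-\nu_j}(n)\Big)\lambda(M).
\end{equation}
\end{theorem}

\begin{proof}
The flat extension $R\to R[T]_{\m R[T]}$ preserves dimension and lengths, and commutes with $F_q$. So we may assume that the residue field is infinite. Enlarging $I$ does not decrease $\bnu_I$, so we may also assume that $I=\Ann M$, which is $\m$-primary. Choose $J=(y_1,\dots,y_n)\subseteq I$ as in Proposition~\ref{prop-samuel}(ii), and put
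$$a_j(q)=\min\{\ord_J(f_j^q),\lfloor\nu_jq\rfloor\}.$$
Then $f_j^q\in J^{a_j(q)}$. Since $\bnu_J(f_j)\ge\nu_j$, we have $a_j(q)/q\to\nu_j$.

By Proposition~\ref{prop-frob}(i), $V=F_q(M)$ is a module over $B=R/(y_1^q,\dots,y_n^q)$. This Artinian local ring has a coefficient field $k$, and the length of a $B$-module is its dimension over $k$. Apply Lemma~\ref{lem-key} with $g_j=f_j^q$ and $m=\lfloor sq\rfloor$. By Proposition~\ref{prop-frob}(ii), the quotient in \eqref{eq-liminf} is at least
$$q^{-n}\Big(N_q(\lfloor sq\rfloor)-\sum_jN_q\big(\lfloor sq\rfloor-a_j(q)\big)\Big).$$
Letting $q\to\infty$ and using Proposition~\ref{prop-cube}(i), we obtain \eqref{eq-liminf}. If $R$ is regular, the quotient equals $\lambda(M/(f_1,\dots,f_r)M)/\lambda(M)$ for every $q$, by Proposition~\ref{prop-frob}(iii).
\end{proof}

Taking $M=R/I$, $r=1$, $\nu_1=1$ and $s=\frac{n+1}2$ gives a bound for Hilbert--Kunz multiplicities \cite{Monsky} with no assumption on the singularities of $R$.

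\begin{corollary}
Let $(R,\m)$ be a local ring of dimension $n\ge1$ and characteristic $p>0$. If $I$ is $\m$-primary and $f\in\overline I$, then $e_{HK}(I)\le C_n\,e_{HK}(I+(f))$.
\end{corollary}

\section{The quotient of Bruce--Roberts numbers in characteristic zero}

\subsection{Reduction modulo $p$}

\begin{theorem}\label{thm-0}
Inequality \eqref{eq-general} also holds when $R$ is a regular local ring of dimension $n\ge1$ containing $\mathbb Q$, under the same assumptions on $M$, $I$, $f_j$ and $\nu_j$.
\end{theorem}

\begin{proof}
After completion we may assume that $R=K[[x_1,\dots,x_n]]$ with $\operatorname{char}K=0$, and that $I=\Ann M$. Fix $\varepsilon>0$. Choose integers $b\ge1$ and $a_j\ge0$ such that
\begin{equation}\label{eq-containment}
f_j^b\in I^{a_j},\qquad a_j/b\ge\nu_j-\varepsilon\qquad(1\le j\le r).
\end{equation}
Choose $N$ such that $\m^N$ is contained in $I$ and in every $I^{a_j}$. Changing $f_j$ modulo $\m^N$ affects neither its action on $M$ nor \eqref{eq-containment}. So we may assume that the $f_j$ are polynomials.

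Let $h_1,\dots,h_c$ generate $I_0=I\cap K[x]$, and include among them all monomials of degree $N$. The $h_l$ have no constant term. The positive powers of $I_0$ are primary to $(x_1,\dots,x_n)$, so $I^a\cap K[x]=I_0^a$ for all $a$. Hence there are polynomial identities
\begin{equation}\label{eq-identity}
f_j^b=\sum_{|\alpha|=a_j}u_{j,\alpha}h^\alpha,\qquad u_{j,\alpha}\in K[x].
\end{equation}
Fix a $K$-basis of $M$. The variables act by commuting matrices $T=(T_1,\dots,T_n)$ with $h_l(T)=0$. Let $\rho$ be the rank of the block matrix $\big(f_1(T)\,|\cdots|\,f_r(T)\big)$, and let $\Delta$ be a nonzero minor of size $\rho$, with $\Delta=1$ if $\rho=0$. Then $\lambda(M/(f_1,\dots,f_r)M)=\lambda(M)-\rho$.

Let $A\subset K$ be the subring generated by $\Delta^{-1}$, the entries of the $T_i$, and the coefficients of the $f_j$, $h_l$ and $u_{j,\alpha}$. Let $\kappa$ be the residue field of a maximal ideal of $A$. It is a finite field. The reductions of the $T_i$ define a $\kappa[[x]]$-module $M'$ of length $\lambda(M)$. It is killed by the ideal $I'$ generated by the reductions of the $h_l$. By \eqref{eq-identity}, the reduction $f_j'$ of $f_j$ satisfies $\bnu_{I'}(f_j')\ge a_j/b$. The reduced block matrix still has rank $\rho$. Theorem~\ref{thm-p}, applied to $M'$, gives
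$$\lambda(M)-\rho\ \ge\ \Big(\HH_s(n)-\sum_j\HH_{s-a_j/b}(n)\Big)\lambda(M)\ \ge\ \Big(\HH_s(n)-\sum_j\HH_{s-\nu_j+\varepsilon}(n)\Big)\lambda(M).$$
Now let $\varepsilon\to0$.
\end{proof}

Taking $r=1$ and $s=\frac{n+\nu}2$ in Theorems~\ref{thm-p} and~\ref{thm-0} proves inequality \eqref{eq-A} of Theorem~\ref{thm-A}. We record two more special cases. The first says that, when $\lambda(M)$ is distributed among the Jordan blocks of $f$, most of it lies in blocks of size $O(\sqrt n)$. The second is a version of Lech's inequality for modules.

\begin{corollary}
Let $R$, $M$ and $I$ be as in Theorem~\ref{thm-A}.

(i) If $f\in\overline I$, then $\lambda(f^kM)\le2\,\HH_{\frac{n-k}2}(n)\,\lambda(M)$ for every $k\ge1$.

(ii) $\lambda(M)\le n!\,\lambda(M/\overline IM)$.
\end{corollary}

\begin{proof}
For (i), apply \eqref{eq-A} to $f^k$ with $\nu=k$, and use $1-W_n(k)=2\HH_{\frac{n-k}2}(n)$. For (ii), apply \eqref{eq-general} to generators of $\overline I$, with all $\nu_j=1$ and $s=1$.
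\end{proof}

\subsection{Integral dependence on $j_X(f)$}

We return to a germ $X\subsetneq(\C^n,0)$ and work on a small representative. Let $\Theta_X(x)\subseteq\C^n$ be the space of values at $x$ of the vector fields tangent to $X$, and put
$$Z_k=\{x\mid\dim\Theta_X(x)\le k\}\qquad(-1\le k\le n).$$
These are closed analytic sets, with $Z_{-1}=\emptyset$ and $Z_n$ the whole neighbourhood. The germ $X$ is holonomic if and only if $\dim Z_k\le k$ near the origin for all $k\ge0$; see \cite[Section 3]{Saito} and \cite[Section 1]{BruceRoberts}. We use only this form of the condition. It holds for isolated singularities. It also holds if $X$ is stable under a linear algebraic group with finitely many orbits on $\C^n$, since $Z_k$ is then contained in the union of the orbits of dimension at most $k$.

\begin{lemma}\label{lem-product}
Let $X$ be holonomic and $x\in Z_k\setminus Z_{k-1}$. There are local coordinates $z_1,\dots,z_n$ at $x$ such that $\partial_{z_1},\dots,\partial_{z_k}$ are tangent to $X$ and $Z_k=\{z_{k+1}=\dots=z_n=0\}$ near $x$.
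\end{lemma}

\begin{proof}
The flow of a tangent vector field that does not vanish at $x$ splits off a factor $\C$ from the pair $(\C^n,X)$. Doing this $k$ times, we get coordinates in which $X=\C^k\times X'$. Then $Z_k=\C^k\times Z'$ near $x$, and $\dim Z_k\le k$ forces the germ $Z'$ to be a point.
\end{proof}

\begin{remark}\label{rem-holonomic}
Suppose that $X$ is not holonomic, and let $k$ be minimal with $\dim Z_k>k$ at the origin. A component $Z$ of $Z_k$ through the origin with $\dim Z>k$ is not contained in $Z_{k-1}$. The closure of $\{(x,\xi)\mid x\in Z\setminus Z_{k-1},\ \xi(\Theta_X(x))=0\}$ in the cotangent bundle is analytic of pure dimension greater than $n$, and it contains $(0,0)$. For $f\in\m^2$, it meets the graph of $df$ in positive dimension at $(0,0)$. Hence $\mu_X(f)=\infty$ for all $f\in\m^2$.
\end{remark}

Let $\Theta$ and $\Omega$ be the $\OO$-modules of all vector fields and all $1$-forms. The tensor $\Id=\sum_i\partial_{x_i}\otimes dx_i\in\Theta\otimes\Omega$ does not depend on the coordinates.

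\begin{definition}
For an ideal $\fa\subseteq\OO$, put
$$\mathcal D(\fa)=\Theta_X\otimes\Omega+\Theta\otimes(\fa\,\Omega+\OO\,d\fa)\subseteq\Theta\otimes\Omega,\qquad
\fc(\fa)=\{u\in\OO\mid u\Id\in\mathcal D(\fa)\}.$$
\end{definition}

Both are stalks of coherent sheaves defined by the same formulas. So the zero set of $\fc(\fa)$ consists of the points $x$ at which $\Id\notin\mathcal D(\fa)_x$.

\begin{lemma}\label{lem-conductor}
If $u\in\fc(\fa)$ and $f\in\m$, then $uf\in\overline{j_X(f)+\fa\,j(f)}$.
\end{lemma}

\begin{proof}
Contracting $u\Id\in\mathcal D(\fa)$ with $df$ gives
$$u\,df\in j_X(f)\,\Omega+j(f)\,(\fa\,\Omega+\OO\,d\fa).$$
Pull this relation back along an arc $\gamma$ and evaluate it on $t\frac d{dt}$. For $g\in\OO$, the order of $t(g\circ\gamma)'$ is at least $\ord_\gamma g$, with equality if $g\in\m$. Therefore $\ord_\gamma(uf)\ge\ord_\gamma\big(j_X(f)+\fa\,j(f)\big)$. The lemma follows from Proposition~\ref{prop-samuel}.
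\end{proof}

\begin{proposition}\label{prop-holonomic}
If $X$ is holonomic, then $e(X)<\infty$.
\end{proposition}

\begin{proof}
Let $\fa_k$ be the ideal of the germ $Z_k$, so that $\fa_{-1}=\OO$ and $\fa_n=0$. Let $0\le k\le n$. At a point outside $Z_k$, the stalk of $\mathcal D(\fa_k)$ is everything. At a point of $Z_k\setminus Z_{k-1}$, it contains every term of $\Id=\sum\partial_{z_i}\otimes dz_i$, by Lemma~\ref{lem-product}. So the zero set of $\fc(\fa_k)$ lies in $Z_{k-1}$. By the Nullstellensatz there is an $N\ge1$ with $\fa_{k-1}^N\subseteq\fc(\fa_k)$ for all $0\le k\le n$.

Fix $f\in\m$ and an arc $\gamma$. Put $\phi=\ord_\gamma f$, $\theta=\ord_\gamma j_X(f)$ and $\alpha_k=\ord_\gamma\fa_k$. Lemma~\ref{lem-conductor} gives
\begin{equation}\label{eq-recursion}
\min\{\theta,\alpha_k\}\le N\alpha_{k-1}+\phi\qquad(0\le k\le n).
\end{equation}
We claim that $\min\{\theta,\alpha_k\}\le(1+N+\dots+N^k)\phi$. For $k=0$ this is \eqref{eq-recursion}, because $\alpha_{-1}=0$. Assume it for $k-1$. If $\theta\le\alpha_{k-1}$, then $\theta\le(1+\dots+N^{k-1})\phi$, and the claim holds for $k$. Otherwise $\alpha_{k-1}\le(1+\dots+N^{k-1})\phi$, and the claim follows from \eqref{eq-recursion}.

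Since $\alpha_n=\infty$, we get $\theta\le(1+N+\dots+N^n)\phi$. The number $N$ depends only on $X$, so $e(X)\le1+N+\dots+N^n$ by Proposition~\ref{prop-samuel}(iii).
\end{proof}

\begin{proposition}\label{prop-determinantal}
If $X$ is as in Theorem~\ref{thm-B}(ii), then $X$ is holonomic and $e(X)=1$.
\end{proposition}

\begin{proof}
In each case $X$ is stable under a linear algebraic group with finitely many orbits, so it is holonomic. It is enough to show that for every arc $\gamma$, the vector $t\gamma'(t)$ is a $\C\{t\}$-linear combination of vectors $\delta(\gamma(t))$ with $\delta\in\Theta_X$. Indeed, applying $df$ then gives $\ord_\gamma f\ge\ord_\gamma j_X(f)$.

For a union of coordinate subspaces, all $x_i\partial_{x_i}$ lie in $\Theta_X$, and $t\gamma_i'\in\gamma_i\,\C\{t\}$.

For rectangular matrices, the linear vector fields $x\mapsto Ax$ and $x\mapsto xB$ lie in $\Theta_X$ for all square matrices $A,B$. By the Smith normal form, $\gamma=P\Lambda Q$, where $P,Q$ are invertible over $\C\{t\}$ and $\Lambda$ is diagonal with entries that are powers of $t$ or zero. Then $t\Lambda'=S\Lambda$ for a constant diagonal matrix $S$, and
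$$t\gamma'=(tP'P^{-1}+PSP^{-1})\,\gamma+\gamma\,(tQ^{-1}Q').$$

For symmetric or skew-symmetric matrices, the vector fields $x\mapsto Ax+xA^{\mathsf T}$ lie in $\Theta_X$. We can write $\gamma=P\Lambda P^{\mathsf T}$ with $P$ invertible over $\C\{t\}$ and $\Lambda$ block diagonal, each block being a power of $t$ times a constant matrix of size $1$ or $2$. Then $t\Lambda'=S\Lambda+\Lambda S$ for a constant diagonal $S$. Hence $t\gamma'=A\gamma+\gamma A^{\mathsf T}$ with $A=tP'P^{-1}+PSP^{-1}$.
\end{proof}

\subsection{Upper bounds}

\begin{theorem}\label{thm-upper}
(i) If $X$ is holonomic, then for all $f$,
$$\frac{\mu_X(f)}{\tau_X(f)}\le\frac1{W_n(1/e(X))}\le e(X)\,C_n<\infty .$$
In particular, $\mu_X(f)/\tau_X(f)\le C_n$ if $X$ is as in Theorem~\ref{thm-B}(ii).

(ii) If $X$ has at most an isolated singularity, there is an integer $N$ depending only on $X$ such that for all $f\in\m$ with $0<\mu_X(f)<\infty$,
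$$\tau_X(f)\ge\frac{\mu_X(f)}{C_n}-N\big(n!\,\mu_X(f)\big)^{1-\frac1n}.$$
\end{theorem}

\begin{proof}
Put $I=j_X(f)$ and $M=\OO/I$, so that $\lambda(M)=\mu_X(f)$ and $\lambda(M/fM)=\tau_X(f)$. For (i), apply \eqref{eq-A} with $\nu=1/e(X)$, and use Propositions~\ref{prop-cube}(ii), \ref{prop-holonomic} and~\ref{prop-determinantal}.

For (ii), consider $\mathcal D(I_X)$. Its stalk is everything at points outside $X$. At a smooth point of $X$, choose coordinates with $X=\{z_{k+1}=\dots=z_n=0\}$; the stalk then contains each $\partial_{z_i}\otimes dz_i$. Hence $\m^N\subseteq\fc(I_X)$ for some $N$. Since $I_X\Theta\subseteq\Theta_X$, we have $I_X\,j(f)\subseteq I$. Lemma~\ref{lem-conductor} now shows that $\ell^Nf\in\overline I$ for every linear form $\ell$. By \eqref{eq-A},
$$\frac{\lambda(M)}{C_n}\le\lambda(M/\ell^NfM)\le\lambda(M/fM)+N\lambda(M/\ell M).$$
Take $\ell$ general and apply Proposition~\ref{prop-section}.
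\end{proof}

\begin{remark}
The same proof applies to $I=j_X(f)+I_X$ whenever this ideal is $\m$-primary. So Theorem~\ref{thm-upper} also holds for the relative Bruce--Roberts numbers, which are the colengths of $j_X(f)+I_X$ and $(f)+j_X(f)+I_X$.
\end{remark}

The next example proves Theorem~\ref{thm-B}(iv).

\begin{example}\label{ex-lines}
Let $a\ge3$, $h=x^a+y^a$, and $X=\{h=0\}\subset\C^2$. By Saito's criterion \cite{Saito}, $\Theta_X$ is generated by $x\partial_x+y\partial_y$ and $y^{a-1}\partial_x-x^{a-1}\partial_y$. For $f=x+y^2$ we get
$$j_X(f)=(x+2y^2,\ y^{a-1}-2x^{a-1}y)=(x+2y^2,\ y^{a-1}),\qquad(f)+j_X(f)=(x,y^2).$$
Thus $\mu_X(f)/\tau_X(f)=(a-1)/2$. For $n>2$, the holonomic germ $X\times\C^{n-2}$ and the function $f+x_3^2+\dots+x_n^2$ give the same quotient.

The identity $h_x\Id=\partial_x\otimes dh+(h_x\partial_y-h_y\partial_x)\otimes dy$ and its analogue for $h_y$ show that $x^{a-1},y^{a-1}\in\fc(I_X)$. By Lemma~\ref{lem-conductor}, every $g\in\m$ and every arc $\gamma$ satisfy
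$$\ord_\gamma j_X(g)\le(a-1)\ord_\gamma\m+\ord_\gamma g\le a\ord_\gamma g .$$
So $e(X)\le a$, and any bound in terms of $n$ and $e(X)$ must grow at least linearly in $e(X)$.
\end{example}

\section{Functions with small Bruce--Roberts Tjurina number}

It remains to prove the optimality statements. Put $\ell=x_1+\dots+x_n$ and
$$c(d,a)=\dim_\C\C[x_1,\dots,x_n]/(x_1^d,\dots,x_n^d,\ell^a).$$

\begin{lemma}\label{lem-lefschetz}
If $a_d/d\to\nu$ as $d\to\infty$, then $c(d,a_d)/d^n\to W_n(\nu)$.
\end{lemma}

\begin{proof}
The algebra $A=\C[x]/(x_1^d,\dots,x_n^d)$ has socle degree $\sigma=n(d-1)$. Its Hilbert function $(h_i)_{i\in\mathbb Z}$ is unimodal and symmetric about $\sigma/2$. By the theorem of Stanley \cite{Stanley} and Watanabe \cite{Watanabe}, every map $\ell^a:A_{i-a}\to A_i$ is injective or surjective. Put $m=\lfloor(\sigma+a)/2\rfloor$. Then $h_i\ge h_{i-a}$ for $i\le m$, and $h_i\le h_{i-a}$ for $i>m$. Therefore
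$$c(d,a)=\sum_{i\le m}(h_i-h_{i-a})=N_d(m+1)-N_d(m+1-a).$$
The lemma follows from Proposition~\ref{prop-cube}(i).
\end{proof}

\begin{corollary}
The constant $W_n(\nu)$ in Theorem~\ref{thm-A} is optimal.
\end{corollary}

\begin{proof}
In $R=\C[[x_1,\dots,x_n]]$, take $I=(x_1^d,\dots,x_n^d)$, $M=R/I$ and $f=\ell^{\lceil\nu d\rceil}$. Since $\overline I=\m^d$, we have $\bnu_I(f)\ge\nu$. By Lemma~\ref{lem-lefschetz}, $\lambda(M/fM)/\lambda(M)\to W_n(\nu)$.
\end{proof}

This completes the proof of Theorem~\ref{thm-A}. For $\mu/\tau$, optimality of $C_n$ is shown in \cite{MZ} using deformations of Fermat polynomials. Combining such deformations with the Lefschetz property, as in step I below, is also done in \cite{HYYZ}.

\begin{theorem}\label{thm-sharp}
Let $X\subsetneq(\C^n,0)$ be a holonomic germ defined by polynomial equations. There are polynomials $f_d$ with $d^n\le\mu_X(f_d)<\infty$ and
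$$\liminf_{d\to\infty}\frac{\mu_X(f_d)}{\tau_X(f_d)}\ge C_n .$$
\end{theorem}

\begin{proof}
Let $P_d$ be the vector space spanned by the monomials of degrees $d+1$ and $d+2$.

\medskip\noindent\textbf{I.} Let $g=x_1^{d+1}+\dots+x_n^{d+1}+\ell^{d+2}\in P_d$. The initial form of $\partial g/\partial x_i$ is $(d+1)x_i^d$, and
$$\sum_ix_i\frac{\partial g}{\partial x_i}-(d+1)g=\ell^{d+2}.$$
So the ideal of initial forms of $(g)+j(g)$ contains $(x_1^d,\dots,x_n^d,\ell^{d+2})$, and $\tau(g)\le c(d,d+2)$. By upper semicontinuity of $\tau$, the inequality
\begin{equation}\label{eq-tau}
\tau(f)\le c(d,d+2)
\end{equation}
holds for all $f$ in a nonempty Zariski open subset of $P_d$.

\medskip\noindent\textbf{II.} By Lemma~\ref{lem-product}, the sets $S_k=Z_k\setminus(Z_{k-1}\cup\{0\})$ are manifolds with tangent spaces $\Theta_X(x)$. They cover a punctured neighbourhood of the origin. The elements of $P_d$ have no common zero there. By Sard's theorem, for almost all $f\in P_d$, zero is a regular value of every $f|_{S_k}$. For such $f$, the zero set of $(f)+j_X(f)$ is the origin. By Proposition~\ref{prop-holonomic}, $f$ lies in the radical of $j_X(f)$, so $\mu_X(f)<\infty$. Choose $f_d\in P_d$ with this property and satisfying \eqref{eq-tau}. Since $j_X(f_d)\subseteq j(f_d)\subseteq\m^d$, we have
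$$\mu_X(f_d)\ge\mu(f_d)\ge d^n .$$

\medskip\noindent\textbf{III.} Fix a nonzero polynomial $h\in I_X$. The module $\big((f_d)+j(f_d)\big)\big/\big((f_d)+j_X(f_d)\big)$ is generated by $n$ elements. It is killed by $j_X(f_d)$, and also by $h$, because $h\partial_{x_i}\in\Theta_X$. Hence
$$\tau_X(f_d)\le\tau(f_d)+n\,\lambda\big(\OO/((h)+j_X(f_d))\big).$$
Since $X$ is algebraic, $\Theta_X$ is generated by finitely many polynomial vector fields. So $j_X(f_d)$ is generated by polynomials of degree at most $d+b$, where $b$ depends only on $X$. The polynomial $h$ and $n-1$ general linear combinations of these generators have an isolated common zero at the origin. By B\'ezout's inequality for isolated zeros \cite[Section 12.3]{Fulton}, the ideal they generate in $\OO$ has colength at most $(\deg h)(d+b)^{n-1}$. Together with \eqref{eq-tau}, this gives
$$\frac{\mu_X(f_d)}{\tau_X(f_d)}\ge\frac{d^n}{c(d,d+2)+n(\deg h)(d+b)^{n-1}} .$$
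By Lemma~\ref{lem-lefschetz}, the right side tends to $1/W_n(1)=C_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Part (i) is Theorem~\ref{thm-upper}(i), and part (iv) is Example~\ref{ex-lines}. Part (ii) follows from Theorems~\ref{thm-upper}(i) and~\ref{thm-sharp}.

In (iii), the upper limit is at most $C_n$ by Theorem~\ref{thm-upper}(ii). An equidimensional isolated singularity is isomorphic to the germ of an algebraic variety \cite[Theorem 3.8]{Artin}, so it is defined by polynomial equations in suitable local coordinates. A change of coordinates applied to both $X$ and $f$ preserves $\mu_X(f)$ and $\tau_X(f)$. Since $X$ is holonomic, Theorem~\ref{thm-sharp} shows that the upper limit is at least $C_n$.
\end{proof}

\end{document}
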